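\documentclass[11pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn*}{Definition}
\newtheorem*{conv*}{Convention}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sign}{sign}
\newcommand{\pr}{\mathrm{pr}}

\title{The Tautological Relations of Fine Quiver Moduli are Complete:\\ a Proof via the Diagonal}
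\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of H.~Franzen presents the rational Chow ring of a fine moduli space of representations of an acyclic quiver by Chern classes of universal bundles and explicit tautological relations. We give a short proof without toric geometry or equivariant intersection theory. The Chern class formula for the diagonal provides the inverse of the presentation map, and this is verified by an induction on the arrows and Cauchy's determinant.
\end{abstract}

\section*{Introduction}

A fine moduli space carries a universal family, whose Chern classes are the first candidates for generators of its Chow ring. It is usually easier to find relations among these classes than to show that none has been missed. This note treats the second problem for King's moduli spaces of stable quiver representations \cite{King}.

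For acyclic quivers the answer is known. King and Walter \cite[Theorem 3]{KW} proved that the Chern classes of the universal bundles generate the Chow ring. Following Ellingsrud and Str\o{}mme \cite{ES93}, they did so by expressing the class of the diagonal through them. Franzen \cite{Franzen} attached a set of relations to every destabilizing dimension vector and proved that, together with one linear relation, these are complete. This is Theorem \ref{main} below. His proof, modelled on \cite{ES89}, determines the fan of a toric moduli space, applies Danilov's theorem, and transfers the result by Poincar\'e duality. It takes the theorem of King and Walter as an input.

The shortest route that we know in the literature goes through a later theorem of Franzen and Reineke \cite[Theorem 8.1]{FR}; see also \cite[Theorem 2]{FR2}. They work in the equivariant Chow groups of \cite{EG}, excise the unstable locus, lift its cycles to incidence varieties, and identify the push-forwards with products in a Hall algebra. To arrive at Theorem \ref{main}, one then divides the group by its scalars and compares these products with the tautological relations. Their method has a wider range than ours, since it allows oriented cycles and non-coprime dimension vectors.

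Our approach is to use the diagonal for the relations as well as for the generators. Let $B$ be the ring defined by Franzen's presentation. The formula for the diagonal is a polynomial in Chern classes, so it defines an element $\delta \in B \otimes B$. We show that the tautological relations force
\begin{equation} \label{key}
	(b \otimes 1)\,\delta = (1 \otimes b)\,\delta \qquad \text{for all } b \in B.
\end{equation}
It follows in a few lines that integration against $\delta$ inverts the natural map from $B$ to the Chow ring. The identity (\ref{key}) is a statement about polynomials, and its proof has two steps: an induction on the number of arrows (Lemma \ref{schur}) and an application of Cauchy's determinant (Lemma \ref{commute}). These two lemmas take the place of the toric geometry and the duality argument in \cite{Franzen}, and of the equivariant theory and the study of cycles on the unstable locus in \cite{FR}. Apart from King's construction, the proof rests on textbook facts about Chern classes on non-singular projective varieties. It does not assume the theorem of King and Walter, and it gives a formula for the inverse map.

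Several ingredients are borrowed, and we include their short proofs. That the relations hold (Proposition \ref{hold}(i)) is shown as in \cite{Franzen}. The case of an empty moduli space (Proposition \ref{hold}(ii)) is settled by an argument of Crawley-Boevey \cite{CB}. Lemma \ref{diagonal} is a weak form of the diagonal formula of \cite{ES93, KW}, which is worked out for quivers in \cite{BF}. The covering quiver and the antisymmetrization map appear in \cite{Franzen}, the latter following \cite{ES89}. Cauchy's determinant was used in \cite{BMP} to abelianize residue formulas for quiver indices. The induction in Lemma \ref{schur} is of the familiar deletion--contraction type, and identities like (\ref{key}) are standard for Frobenius algebras. What appears to be new is that (\ref{key}) follows directly from the relations, and that it implies their completeness.

Section 1 fixes the setting and Section 2 introduces the relations. The theorem is proved in Section 3, and Section 4 computes $\delta$ in two examples.

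\section{Fine moduli spaces of quiver representations}

\begin{conv*}
	We work over an algebraically closed field $\kk$. The Chow ring of a non-singular variety $X$, always taken with rational coefficients, is denoted $\CH(X)$. Unadorned tensor products of rings are over $\Q$.
\end{conv*}

Let $Q$ be a finite quiver with vertex set $Q_0$. A \textbf{representation} $E$ of $Q$ over a variety $X$ is given by vector bundles $E_i$ for $i \in Q_0$ and bundle maps $E_\alpha: E_i \to E_j$ for the arrows $\alpha: i \to j$. The ranks of the $E_i$ form its \textbf{dimension vector}. If no variety is named, $X$ is a point.

Fix a linear form $\theta: \Z^{Q_0} \to \Z$. The \textbf{slope} of a dimension vector $d \neq 0$ is $\mu(d) := -\theta(d)/\sum_i d_i$. A non-zero representation is \textbf{stable} if all its non-zero proper sub-representations have smaller slope. We will use \textbf{Schur's lemma}: a non-zero homomorphism between stable representations of the same slope is an isomorphism, and the endomorphisms of a stable representation are the scalars.

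\begin{conv*}
	From now on, $Q$ is acyclic and $d$ is a dimension vector which is \textbf{coprime} and \textbf{$\theta$-coprime}. The first condition allows us to fix integers $a_i$ with $\sum_i a_i d_i = 1$. The second means that $\mu(d') \neq \mu(d)$ for all $0 \leq d' \leq d$ other than $0$ and $d$.
\end{conv*}

\begin{defn*}
	A dimension vector $0 \neq d' \leq d$ is \textbf{forbidden} if $\mu(d') > \mu(d)$.
\end{defn*}

Thus a representation of dimension vector $d$ is stable if and only if it has no sub-representation of forbidden dimension vector. Since $\mu(d)$ is a weighted mean of $\mu(d')$ and $\mu(d-d')$, we also have:
\begin{equation} \label{dichotomy}
	\text{if } 0 \leq d' \leq d \text{ and } d' \neq 0, d, \text{ then } d' \text{ or } d-d' \text{ is forbidden.}
\end{equation}

Choose vector spaces $V_i$ of dimension $d_i$. The group $G := \prod_i \GL(V_i)$ acts on $R := \bigoplus_{\alpha: i \to j} \Hom(V_i,V_j)$ by change of basis. Let $R^\theta \subseteq R$ be the open set of stable representations. Put $\psi(g) := \prod_i (\det g_i)^{a_i}$ and let $G$ act on the trivial bundle $V_i \times R^\theta$ by $g(v,M) = (\psi(g)^{-1}g_iv, gM)$. The following is contained in \cite[Propositions 3.1, 4.3, 5.3 and Remark 5.4]{King}.

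\begin{thm}[King]
	There is a geometric quotient $Y := M^\theta(Q,d) = R^\theta/G$. It is either empty or a non-singular irreducible projective variety of dimension
	\[
		n := \sum_{\alpha: i \to j} d_id_j - \sum_i d_i^2 + 1.
	\]
	The bundles $V_i \times R^\theta$ descend to bundles $U_i$ on $Y$. They form a representation $U$ over $Y$ whose fiber at the orbit of $M$ is isomorphic to $M$.
\end{thm}

The line bundle $\bigotimes_i (\det U_i)^{\otimes a_i}$ is trivial, because it descends from the trivial line bundle with the character $\psi \cdot \psi^{-\sum a_id_i} = 1$.

\section{The ideal of tautological relations}

\subsection{Three facts on Chern classes}

Let $X$ be a non-singular projective variety and let $N$ be a vector bundle of rank $r$ on $X$.

The first fact concerns a section of $N$ whose zero set has irreducible components $Z_k$, all of codimension $r$. By \cite[Proposition 14.1]{Fulton},
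\begin{equation} \label{zeros}
	c_r(N) = \sum\nolimits_k m_k [Z_k] \qquad \text{with integers } m_k > 0.
\end{equation}
This class vanishes if the section has no zeros. Otherwise it has positive degree in a projective embedding of $X$, so it does not vanish.

For the second fact we need some notation. Over a commutative ring $S$, monic polynomials in $z$ are invertible in the Laurent series ring $S((z^{-1}))$. We write $\Res$ for the coefficient of $z^{-1}$. It is $S$-linear, vanishes on polynomials, and commutes with homomorphisms of the coefficient ring. Now suppose $r \geq 1$, let $q: \PP(N) \to X$ be the bundle of lines in $N$, and put $\zeta := c_1(\OO(1))$. Then $q_*\zeta^{r-1+k}$ is the degree $k$ part of $c(N)^{-1}$, and is zero for $k<0$ (see \cite[3.1 and 3.2]{Fulton}). In terms of the Chern roots $\eta_1,\ldots,\eta_r$ of $N$, this says
\begin{equation} \label{segre}
	q_*F(\zeta) = \Res \frac{F(z)}{(z+\eta_1)\cdots(z+\eta_r)} \qquad \text{for all } F \in \CH(X)[z].
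\end{equation}

The third fact describes flag bundles. Consider
\[
	C := \Q[t_{i,\nu} \mid i \in Q_0,\ 1 \leq \nu \leq d_i], \qquad W := \prod\nolimits_i S_{d_i}, \qquad A := C^W,
\]
where $W$ permutes the second indices and the variables have degree one. Then $A$ is the polynomial ring in the elementary symmetric functions $x_{i,\nu} := e_\nu(t_{i,1},\ldots,t_{i,d_i})$, and $C$ is a free $A$-module on the monomials $\prod t_{i,\nu}^{\lambda_{i,\nu}}$ with $0 \leq \lambda_{i,\nu} < \nu$. Given bundles $E_i$ of ranks $d_i$ on $X$, we make $\CH(X)$ an $A$-algebra by $x_{i,\nu} \mapsto c_\nu(E_i)$. Let $\Fl(E)$ be the fiber product over $X$ of their complete flag bundles, and let $E_i^\nu$ be the universal subbundle of rank $\nu$ in the pull-back of $E_i$. Applied once for each vertex, \cite[Theorem 1]{Groth} gives:

\begin{thm}[Grothendieck] \label{flags}
	Sending $t_{i,\nu}$ to $c_1(E_i^\nu/E_i^{\nu-1})$ defines an isomorphism of $\CH(X)$-algebras $C \otimes_A \CH(X) \cong \CH(\Fl(E))$.
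\end{thm}

\subsection{Forbidden polynomials and their coefficients}

Fix an $A$-basis $(y_\lambda)$ of $C$. For $0 \leq d' \leq d$, define $f^{d'} \in C$ and its coefficients $\tau_\lambda(d') \in A$ by
\[
	f^{d'} := \prod_{\alpha: i \to j}\ \prod_{\kappa = 1}^{d'_i}\ \prod_{\nu = d'_j+1}^{d_j} (t_{j,\nu} - t_{i,\kappa}) = \sum_\lambda \tau_\lambda(d')\, y_\lambda.
\]

\begin{defn*}[\cite{Franzen}]
	For forbidden $d'$, the $f^{d'}$ are the \textbf{forbidden polynomials} and the $\tau_\lambda(d')$ are the \textbf{tautological relations}. The \textbf{linear relation} is $l := \sum_i a_i x_{i,1}$. Let $\fa \subseteq A$ be the ideal generated by $l$ and all tautological relations, and put $B := A/\fa$.
\end{defn*}

The coefficients of $f^{d'}$ generate the ideal $\{h(f^{d'}) \mid h \in \Hom_A(C,A)\}$, so $\fa$ does not depend on the basis. Taking the monomial basis shows that $\fa$ is homogeneous.

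\subsection{The relations hold in the Chow ring of $M^\theta(Q,d)$}

Let $\Phi: A \to \CH(Y)$ be the homomorphism with $\Phi(x_{i,\nu}) = c_\nu(U_i)$.

\begin{prop} \label{hold}
	\textup{(i)} We have $\Phi(\fa) = 0$. \quad \textup{(ii)} If $Y$ is empty, then $\fa = A$.
\end{prop}

\begin{proof}
	Let $E$ be a representation of dimension vector $d$ over $X$. On $\Fl(E)$, consider the bundle
	\[
		N^{d'} := \bigoplus_{\alpha: i \to j} \Hom\big(E_i^{d'_i},\, E_j^{d_j}/E_j^{d'_j}\big).
	\]
	Under Theorem \ref{flags}, its top Chern class is $f^{d'} \otimes 1$. The maps $E_\alpha$ induce a section of $N^{d'}$, which vanishes exactly where the fibers of the $E_i^{d'_i}$ form a sub-representation.

	(i) Take $E = U$ and $d'$ forbidden. The section has no zeros, so $\sum_\lambda y_\lambda \otimes \Phi(\tau_\lambda(d')) = f^{d'} \otimes 1 = 0$. As the $y_\lambda$ are a basis, all $\Phi(\tau_\lambda(d'))$ vanish. Moreover, $\Phi(l)$ is the first Chern class of the trivial bundle $\bigotimes_i (\det U_i)^{\otimes a_i}$.

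	(ii) Let $X$ be a point and let $E$ vary in $R$. The sections combine to a surjection of vector bundles $R \times \Fl(V) \to N^{d'}$. Its kernel $Z^{d'}$ is irreducible of codimension $\rk N^{d'}$ and has closed image in $R$. If $Y$ is empty, the images for the finitely many forbidden $d'$ cover $R$, so one of these $Z^{d'}$ maps onto $R$. Its fiber over a general $E \in R$ is non-empty and of pure codimension $\rk N^{d'}$ in $\Fl(V)$. By (\ref{zeros}), we get $f^{d'} \otimes 1 \neq 0$ in $C \otimes_A \Q$. Hence some $\tau_\lambda(d')$ has a non-zero constant term, and the homogeneous ideal $\fa$ contains $1$.
\end{proof}

\section{The tautological relations are complete}

We keep the assumptions of Section 1: the quiver $Q$ is acyclic, and $d$ is coprime and $\theta$-coprime.

\begin{thm}[Franzen] \label{main}
	The homomorphism $\Phi$, which sends $x_{i,\nu}$ to $c_\nu(U_i)$, induces an isomorphism of graded $\Q$-algebras $A/\fa \cong \CH(M^\theta(Q,d))$.
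\end{thm}

By Proposition \ref{hold}, there is an induced map $\Phi: B \to \CH(Y)$, and we may assume that $Y$ is non-empty. We will construct an inverse.

We write elements of $C \otimes C$ as polynomials in variables $s_{i,\nu}$ for the first factor and $t_{i,\nu}$ for the second. In $(A \otimes A)[z]$, consider the monic polynomials
\[
	P_{ij} := \prod_{\kappa=1}^{d_i} \prod_{\nu=1}^{d_j} (z + t_{j,\nu} - s_{i,\kappa}), \qquad
	P_0 := \prod_{i \in Q_0} P_{ii}, \qquad
	P_1 := \prod_{\alpha: i \to j} P_{ij},
\]
and define
\[
	\delta := \Res \frac{P_1}{P_0} \in A \otimes A.
\]
This element is homogeneous of degree $\deg P_1 - \deg P_0 + 1 = n$.

\subsection{The class of the diagonal}

\begin{lem} \label{diagonal}
	The map $A \otimes A \to \CH(Y \times Y)$, $b \otimes b' \mapsto \pr_1^*\Phi(b) \cdot \pr_2^*\Phi(b')$, sends $\delta$ to $m[D]$, where $D$ is the diagonal and $m$ is a positive integer.
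\end{lem}

\begin{proof}
	Put $U' := \pr_1^*U$ and $U'' := \pr_2^*U$, and consider the bundle map
	\[
		H_0 := \bigoplus_{i} \Hom(U'_i,U''_i) \longrightarrow H_1 := \bigoplus_{\alpha: i \to j} \Hom(U'_i,U''_j), \qquad
		(\varphi_i) \mapsto (\varphi_jU'_\alpha - U''_\alpha\varphi_i).
	\]
	On $q: \PP(H_0) \to Y \times Y$, its restriction to $\OO(-1)$ is a section of $q^*H_1 \otimes \OO(1)$, a bundle with top Chern class $P_1(\zeta)$. The zeros of this section are the triples $(y,y',[\varphi])$ where $\varphi: U_y \to U_{y'}$ is a non-zero homomorphism of representations. By Schur's lemma, they form the subvariety $Z = \{(y,y,[\mathrm{id}])\}$, which $q$ maps isomorphically to $D$. Its codimension is $n + \rk H_0 - 1 = \rk H_1$. So $P_1(\zeta) = m[Z]$ with $m>0$ by (\ref{zeros}), and (\ref{segre}) gives $\Res(P_1/P_0) = q_*P_1(\zeta) = m[D]$.
\end{proof}

\subsection{Schur's lemma for polynomials}

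Let $\Gamma$ be any finite quiver. In the polynomial ring $\Q[z, s_v, t_v \mid v \in \Gamma_0]$, put
\[
	u_v := z + t_v - s_v, \qquad
	P := \prod_{v \to w} (z + t_w - s_v), \qquad
	f^J(t) := \prod_{\substack{v \to w \\ v \in J,\ w \notin J}} (t_w - t_v).
\]
Here the products run over arrows of $\Gamma$, and $J$ is a subset of $\Gamma_0$ with complement $J^c$.

To motivate the next lemma, consider a homomorphism $M \to M'$ between representations of dimension vector $(1,\ldots,1)$. If $J$ is the set of vertices where it vanishes, then $J$ supports a sub-representation of $M$, the kernel, and $J^c$ supports one of $M'$, the image. These correspond to the factors $f^J(s)$ and $f^{J^c}(t)$ below.

\begin{lem} \label{schur}
	For every $I \subseteq \Gamma_0$, the polynomial $P$ lies in the ideal generated by
	\[
		g_{I,J} := f^J(s)\, f^{J^c}(t) \prod_{v \in J \setminus I} u_v, \qquad I \subseteq J \subseteq \Gamma_0.
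	\]
\end{lem}

\begin{proof}
	We use induction on the number of arrows, for all $I$ at once. If no arrow has exactly one end in $I$, then $g_{I,I} = 1$ and we are done. Otherwise choose such an arrow $v \to w$, and let primes refer to the quiver with this arrow removed.

	Suppose that $v \in I$ and $w \notin I$. Since $z + t_w - s_v = (s_w - s_v) + u_w$, we have
	\[
		P = (s_w - s_v)P' + u_wP'.
	\]
	Apply the induction hypothesis to $P'$, with the set $I$ in the first summand and with $I \cup \{w\}$ in the second. This proves the claim, because $(s_w - s_v)\,g'_{I,J}$ is a multiple of $g_{I,J}$ for $J \supseteq I$, and $u_w\, g'_{I \cup \{w\},J} = g_{I,J}$ for $J \supseteq I \cup \{w\}$.

	If $w \in I$ and $v \notin I$, the same argument applies to $P = (t_w - t_v)P' + u_vP'$, with the sets $I$ and $I \cup \{v\}$.
\end{proof}

\subsection{The inverse map}

We can now prove the identity (\ref{key}).

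\begin{lem} \label{commute}
	For every $b \in A$, we have $(b(t) - b(s))\,\delta = 0$ in $B \otimes B$.
\end{lem}

\begin{proof}
	We compute in $S[z]$, where $S := (C/\fa C) \otimes (C/\fa C)$. Let $\Gamma$ be the covering quiver: its vertices are the pairs $(i,\nu)$ with $1 \leq \nu \leq d_i$, and each $\alpha: i \to j$ gives one arrow $(i,\kappa) \to (j,\nu)$ for all $\kappa$ and $\nu$. For this quiver, $P = P_1$.

	Let $J$ be a non-empty proper subset of $\Gamma_0$, with $d'_i$ elements over the vertex $i$. Then $f^J$ and $f^{J^c}$ are $W$-translates of $f^{d'}$ and $f^{d-d'}$. The ideal $\fa C$ is $W$-stable and contains the forbidden polynomials, so $f^J(s)f^{J^c}(t) = 0$ in $S$ by (\ref{dichotomy}). Hence in Lemma \ref{schur} with $I = \{v\}$, only the generator with $J = \Gamma_0$ survives. It follows that
	\[
		u := \prod\nolimits_{w \in \Gamma_0} u_w \quad \text{divides} \quad u_vP_1 \qquad \text{for every } v \in \Gamma_0.
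	\]
	The ideal generated by the $u_v$ contains $\sum_{i,\nu} a_iu_{i,\nu} = z + l(t) - l(s) = z$. So it contains all $t_v - s_v$, and therefore $b(t) - b(s)$. Consequently, $u$ divides $F := (b(t) - b(s))P_1$. Let $W$ act on $S[z]$ by permuting the variables $t$ only. It fixes $F$, so $F/\pi(u)$ is a polynomial in $z$ for every $\pi \in W$.

	Put $\Delta := \prod_i \prod_{\kappa < \nu} (t_{i,\nu} - t_{i,\kappa})$. Cauchy's determinant formula, applied at each vertex of $Q$, reads
	\[
		\sum_{\pi \in W} \frac{\sign(\pi)}{\pi(u)}
		= \prod_{i \in Q_0} \det\left( \frac{1}{z + t_{i,\nu} - s_{i,\kappa}} \right)_{\kappa,\nu}
		= \pm\, \frac{\Delta(s)\Delta(t)}{P_0}.
	\]
	All denominators are monic in $z$, so this holds in $(C \otimes C)((z^{-1}))$ and hence in $S((z^{-1}))$. Multiplying by $F$ and taking residues, we obtain
	\[
		\Delta(s)\Delta(t)\,(b(t) - b(s))\,\delta = 0 \qquad \text{in } S.
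	\]
	Finally, alternating polynomials are divisible by $\Delta$, so $p(f) := (|W|\,\Delta)^{-1} \sum_\pi \sign(\pi)\,\pi(f)$ defines an $A$-linear map $p: C \to A$ with $p(\Delta) = 1$. Applying the induced map $p \otimes p: S \to B \otimes B$ removes the factor $\Delta(s)\Delta(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
	Write $\delta = \sum_k b_k \otimes b'_k$ in $B \otimes B$, where $b_k$ and $b'_k$ are homogeneous and their degrees add up to $n$. Let $\int_Y$ denote the degree of the zero-dimensional part of a class, and define
	\[
		\sigma: \CH(Y) \to B, \qquad \sigma(x) := \frac{1}{m} \sum_k \left( \int_Y x\,\Phi(b_k) \right) b'_k.
	\]
	By Lemma \ref{diagonal},
	\[
		\Phi(\sigma(x)) = \pr_{2*}\big(\pr_1^*x \cdot [D]\big) = x.
	\]
	Only terms with $\deg b_k = n$ contribute to $\sigma(1)$, so $\sigma(1)$ is a rational number. It equals $1$, because $\Phi(\sigma(1)) = 1$ and $Y$ is non-empty. By Lemma \ref{commute}, we have $\sum_k bb_k \otimes b'_k = \sum_k b_k \otimes bb'_k$ for all $b \in B$, and therefore
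	\[
		\sigma(\Phi(b)) = b\,\sigma(1) = b.
	\]
	Thus $\sigma$ is inverse to $\Phi$.
\end{proof}

\begin{rem*}
	The diagonal formula of \cite[Section 1]{KW} says that $m = 1$. The proof above does not need this, but it makes the inverse $\sigma$ completely explicit.
\end{rem*}

\section{Examples}

Let $Q$ consist of $r \geq 1$ arrows from a vertex $1$ to a vertex $2$. Take $d = (1,e)$ with $e \geq 1$, the stability condition $\theta(d') = d'_2 - ed'_1$, and $(a_1,a_2) = (1,0)$. The forbidden dimension vectors are the $(1,e')$ with $e' < e$, and $Y$ is the Grassmannian of $e$-dimensional quotients of $\kk^r$. The linear relation allows us to set $s_{1,1} = t_{1,1} = 0$.

\begin{ex}
	Let $e = 1$, so that $Y = \PP^{r-1}$. With $s := s_{2,1}$ and $t := t_{2,1}$, we have $B = \Q[t]/(t^r)$ and
	\[
		\delta = \Res \frac{(z+t)^r}{z\,(z+t-s)} = \frac{t^r - s^r}{t-s} = \sum_{k=0}^{r-1} s^kt^{r-1-k}.
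	\]
	For the two one-element sets $I$, Lemma \ref{schur} says that $(z+t)^r$ lies in the ideals $(s^r, z+t-s)$ and $(t^r, z)$. Lemma \ref{commute} reduces to $(t-s)\,\delta = t^r - s^r = 0$.
\end{ex}

\begin{ex}
	For general $e$, all forbidden polynomials are multiples of $f^{(1,e-1)} = t_{2,e}^r$. If $r < e$, this polynomial belongs to the monomial basis of $C$, so $\fa = A$, in agreement with $Y$ being empty. If $r \geq e$, then $\sigma$ sends the class of a point to
	\[
		\delta|_{s=0} = \Res \left( \frac{1}{z} \prod_{\nu=1}^e (z + t_{2,\nu})^{r-e} \right) = x_{2,e}^{\,r-e}.
	\]
	This recovers the classical expression $c_e(U_2)^{r-e}$ for the class of a point on the Grassmannian.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BMP} G.~Beaujard, S.~Mondal, and B.~Pioline. Quiver indices and Abelianization from Jeffrey--Kirwan residues. \emph{J. High Energy Phys.}, 2019(10):184. arXiv:1907.01354.

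\bibitem{BF} P.~Belmans and H.~Franzen. On Chow rings of quiver moduli. \emph{Int. Math. Res. Not.}, 2024. arXiv:2307.01711.

\bibitem{CB} W.~Crawley-Boevey. Subrepresentations of general representations of quivers. \emph{Bull. London Math. Soc.}, 28:363--366, 1996.

\bibitem{EG} D.~Edidin and W.~Graham. Equivariant intersection theory. \emph{Invent. Math.}, 131:595--634, 1998.

\bibitem{ES89} G.~Ellingsrud and S.~A. Str\o{}mme. On the Chow ring of a geometric quotient. \emph{Ann. of Math.}, 130:159--187, 1989.

\bibitem{ES93} G.~Ellingsrud and S.~A. Str\o{}mme. Towards the Chow ring of the Hilbert scheme of $\PP^2$. \emph{J. Reine Angew. Math.}, 441:33--44, 1993.

\bibitem{Franzen} H.~Franzen. Chow rings of fine quiver moduli are tautologically presented. \emph{Math. Z.}, 279:1197--1223, 2015. arXiv:1307.3066.

\bibitem{FR} H.~Franzen and M.~Reineke. Semistable Chow--Hall algebras of quivers and quantized Donaldson--Thomas invariants. \emph{Algebra Number Theory}, 12:1001--1025, 2018. arXiv:1512.03748.

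\bibitem{FR2} H.~Franzen and M.~Reineke. Cohomology rings of moduli of point configurations on the projective line. \emph{Proc. Amer. Math. Soc.}, 146:2327--2341, 2018. arXiv:1611.01092.

\bibitem{Fulton} W.~Fulton. \emph{Intersection theory}. Springer, Berlin, second edition, 1998.

\bibitem{Groth} A.~Grothendieck. Sur quelques propri\'et\'es fondamentales en th\'eorie des intersections. In \emph{Anneaux de Chow et applications}, S\'eminaire C.~Chevalley, expos\'e 4, 1958.

\bibitem{King} A.~D. King. Moduli of representations of finite-dimensional algebras. \emph{Quart. J. Math. Oxford}, 45:515--530, 1994.

\bibitem{KW} A.~D. King and C.~H. Walter. On Chow rings of fine moduli spaces of modules. \emph{J. Reine Angew. Math.}, 461:179--187, 1995. arXiv:alg-geom/9403014.

\end{thebibliography}
\end{document}
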